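\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=green]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MCA}{\mathcal{A}}
\newcommand{\ST}{\mathbb{ST}}
\newcommand{\chr}{\mathsf{1}}
\DeclareMathOperator{\rt}{\mathsf{rt}}
\DeclareMathOperator{\dupl}{\mathsf{dupl}}
\DeclareMathOperator{\excl}{\mathsf{excl}}
\DeclareMathOperator{\Span}{\mathsf{span}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\weakc}{\mathsf{wc}}
\DeclareMathOperator{\strc}{\mathsf{sc}}


\begin{document}

\title[A $3n^2/2$ upper bound on reset thresholds]{A $3n^2/2$ upper bound on the reset thresholds of synchronizing automata containing a transitive permutation group}
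\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a synchronizing $n$-state automaton whose bijective letters generate a transitive group. Zhu found a reset word of length at most $2n^2-7n+7$ when all other letters have rank $n-1$. We lower this bound to $\frac32n^2-4n+3$, and we allow letters of any rank whose kernel has only one non-singleton class. If the digraph of the bijective letters has diameter at most $n/3+1$, we obtain \v{C}ern\'y's bound $(n-1)^2$. We also show that, without the condition on the diameter, extending a subset may take $6n/5$ letters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Synchronizing automata and \v{C}ern\'y Conjecture}

An \emph{automaton} $\MCA=(Q,\Sigma,\delta)$ consists of a finite set $Q$ of \emph{states}, a finite set $\Sigma$ of \emph{letters}, and a map $\delta(a)\colon Q\to Q$ for each $a\in\Sigma$. Words act from left to right, and $q.w$ denotes the image of a state $q$ under a word $w$. For $S\subseteq Q$, put
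\[
S.w=\{q.w:q\in S\},\qquad S.w^{-1}=\{q\in Q:q.w\in S\}.
\]
Thus $S.(uv)^{-1}=(S.v^{-1}).u^{-1}$. We write $X^*$ for the set of words over $X$, and $X^{\le i}$ for the set of those of length at most $i$. The automaton is \emph{strongly connected} if every state can be sent to every other state by a word.

A word $w$ with $|Q.w|=1$ is a \emph{reset word}. If one exists, then $\MCA$ is \emph{synchronizing}, and the length of a shortest one is the \emph{reset threshold} $\rt(\MCA)$.

\begin{conjecture}[\v{C}ern\'y]\label{conj:cerny}
Every synchronizing automaton $\MCA$ with $n$ states satisfies $\rt(\MCA)\le(n-1)^2$.
\end{conjecture}

The automata of \v{C}ern\'y \cite{Cer64} attain this value. The known general upper bounds are cubic; see \cite{Shi19} and the recent preprint \cite{Cub26}. The conjecture has been proved for circular automata \cite{Dub98}, Eulerian automata \cite{Kar03} and, recently, one-cluster automata \cite{Zhu26}. Further results are collected in \cite{Szy26,Vol22,Vol25}.

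\subsection{Automata containing transitive groups and our contribution}

The \emph{defect} of a letter $a$ is $|Q|-|Q.a|$, and $\Sigma_i$ is the set of letters of defect $i$. As in \cite{Zhu24}, $\ST$ denotes the class of synchronizing automata in which $\Sigma_0$ generates a transitive permutation group. It contains \v{C}ern\'y's automata.

Rystsov \cite{Rys95} and Ara\'ujo, Cameron and Steinberg \cite{ACS17} bounded reset thresholds in $\ST$ in terms of the diameter of a Cayley digraph of the group. For letters of defect at most one, Zhu \cite{Zhu24} obtained a bound that depends on $n$ alone.

\begin{theorem}[Zhu]\label{thm:Zhu}
If $\MCA\in\ST$ has $n$ states and $\Sigma=\Sigma_0\cup\Sigma_1$, then $\rt(\MCA)\le 2n^2-7n+7$.
\end{theorem}

This is the bound recorded for the class in \cite[item D6]{Vol25} and \cite{Szy26}.

Following Rystsov and Szyku{\l}a \cite{RS23}, we call a letter \emph{one-point} if exactly one state has more than one preimage under it. All letters of defect one are one-point, and a one-point letter can have any positive defect. Rystsov and Szyku{\l}a proved the bound $2(n-1)(n-2)+1$ for automata with a one-point letter and a primitive group. Even for automata generating the full transformation monoid, the known upper bounds have leading term $2n^2$ \cite{FS22,GGGJV19}.

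Our first result lowers the leading coefficient in Theorem~\ref{thm:Zhu} and weakens its hypothesis.

\begin{theorem}\label{thm:main}
Let $\MCA\in\ST$ have $n\ge2$ states, and suppose that every letter outside $\Sigma_0$ is one-point. Then
\[
\rt(\MCA)\le 1+(n-2)\left(\left\lfloor\frac{3n}{2}\right\rfloor-1\right)\le\frac32n^2-4n+3.
\]
\end{theorem}

Since $2n^2-7n+7=1+(n-2)(2n-3)$, the improvement is strict for all $n\ge5$.

Let $D(\MCA)$ be the least $D\ge0$ such that, whenever a word over $\Sigma_0$ sends a state $p$ to a state $q$, some word in $\Sigma_0^{\le D}$ does so. For $\MCA\in\ST$, this is the diameter of the digraph on $Q$ with arcs $(q,q.a)$, $a\in\Sigma_0$. Unlike the diameter of a Cayley digraph, it never exceeds $n-1$.

\begin{theorem}\label{thm:diam}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\rt(\MCA)\le 1+(n-2)\left(D(\MCA)+\left\lfloor\frac{2n-1}{3}\right\rfloor\right).
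\]
In particular, $\rt(\MCA)\le(n-1)^2$ if $D(\MCA)\le n/3+1$.
\end{theorem}

For instance, Conjecture~\ref{conj:cerny} holds for these automata whenever the above digraph is strongly $3$-connected, because Menger's theorem then gives $D(\MCA)\le(n+1)/3$.

The same proof covers two further classes. A \emph{simple idempotent} is a letter that moves exactly one state.

\begin{corollary}\label{cor:classes}
The bounds of Theorems~\ref{thm:main} and~\ref{thm:diam} hold for an automaton $\MCA$ with $n\ge2$ states in each of the following cases.
\begin{enumerate}
\item The group generated by $\Sigma_0$ is primitive and at least one letter is one-point.
\item $\MCA$ is synchronizing and strongly connected, and every letter outside $\Sigma_0$ is a simple idempotent.
\end{enumerate}
\end{corollary}

The first case includes all automata generating the full transformation monoid. In the second case the group need not be transitive, and the corollary improves Rystsov's bound $2(n-1)^2$ \cite{Rys00}.

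\subsection{Approach and layout}

A word $w$ \emph{extends} $S\subseteq Q$ if $|S.w^{-1}|>|S|$. We call $S$ \emph{$e$-extensible} if some word of length at most $e$ extends it. Our upper bounds come from the following standard fact; see \cite[Section 3.4]{Vol22}.

\begin{proposition}\label{prop:extension}
Let $\MCA$ have $n\ge2$ states. If all nonempty proper subsets of $Q$ are $e$-extensible, then $\MCA$ is synchronizing and $\rt(\MCA)\le1+(n-2)e$.
\end{proposition}

Indeed, some letter is not bijective, so it extends a singleton, and at most $n-2$ further extensions reach $Q$.

We will show that one can take $e=\lfloor3n/2\rfloor-1$. The value $e=n$ would give Conjecture~\ref{conj:cerny}, and Dubuc \cite{Dub98} proved that this value works when a single letter generates a transitive group. It fails for general automata \cite{Ber11}. We show that it already fails for two permutations generating a transitive group.

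\begin{theorem}\label{thm:lower}
For every $k\ge1$, there is an automaton in $\ST$ with $n=5k$ states, whose letters are two permutations and a simple idempotent, in which the shortest word extending a certain two-element set has length $6n/5$.
\end{theorem}

Section~\ref{sec:linear} adapts Zhu's reduction of extensibility to the growth of a sequence of digraphs. The main new argument is in Section~\ref{sec:digraphs}. Zhu follows the number of strongly connected components plus the number of sink components, which drops by at least one per step. We also count the source components and add a correction term. The resulting quantity obeys nearly the same upper bound after $n-1$ steps, but it drops by at least two per step. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} says what remains open.

\section{Linear structure}\label{sec:linear}

In this section, $\MCA$ has $n\ge2$ states and every letter outside $\Sigma_0$ is one-point. For such a letter $b$, let $\dupl(b)$ be the state with more than one preimage, and let $\excl(b)=Q\setminus Q.b$. Write $\chr_S\in\mathbb{Q}^Q$ for the characteristic vector of $S\subseteq Q$. The state $\dupl(b)$ has $|\excl(b)|+1$ preimages, and every other state of $Q.b$ has one. Therefore, for all $w\in\Sigma_0^*$,
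\begin{equation}\label{eq:gain}
|S.(bw)^{-1}|-|S|=\sum_{p\in\excl(b)}\bigl(\chr_S(\dupl(b).w)-\chr_S(p.w)\bigr).
\end{equation}

The \emph{Rystsov digraphs} of $\MCA$, which go back to \cite{Rys00}, are the digraphs $\Gamma_i=(Q,E_i)$ with
\[
E_i=\bigl\{(p.w,\ \dupl(b).w): b\in\Sigma\setminus\Sigma_0,\ p\in\excl(b),\ w\in\Sigma_0^{\le i}\bigr\}.
\]
They have no loops and form an increasing sequence. Let $\Gamma_\infty$ be their union. An arc $(p,q)$ \emph{enters} a set $S$ if $p\notin S$ and $q\in S$, and it \emph{leaves} $S$ if $p\in S$ and $q\notin S$. The first part of the next lemma is essentially \cite[Lemmas 4 and 5]{RS23}.

\begin{lemma}\label{lem:arc}
Let $S\subseteq Q$.
\begin{enumerate}
\item If an arc of $\Gamma_i$ enters $S$, then $S$ is $(i+1)$-extensible.
\item If no arc of $\Gamma_0$ enters or leaves $S$, then $|S.a^{-1}|=|S|$ for all $a\in\Sigma$.
\end{enumerate}
\end{lemma}

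\begin{proof}
If $(p.w,\dupl(b).w)$ enters $S$, then all terms of the sum in \eqref{eq:gain} are nonnegative and one is positive. Hence $bw$ extends $S$. The second statement is clear for $a\in\Sigma_0$. For the other letters, apply \eqref{eq:gain} with $w$ empty.
\end{proof}

We will work under the following condition.
\begin{itemize}
\item[(C)] Every weakly connected component of $\Gamma_\infty$ is strongly connected and has at least two vertices.
\end{itemize}
When (C) holds, we call these components \emph{blocks}. Let $d$ be their number, so that $1\le d\le n/2$. Let $m$ be the least $i$ such that every block is strongly connected in $\Gamma_i$.

Unions of blocks are handled by a dimension argument from \cite[Section 2]{Zhu24}. We include the proof.

\begin{lemma}\label{lem:split}
Suppose that $\MCA$ is synchronizing and strongly connected and that \textup{(C)} holds. Let $S$ be a union of blocks with $\emptyset\ne S\ne Q$. Then there is a word $v$ of length at most $d-1$ such that $|S.v^{-1}|=|S|$ and $S.v^{-1}$ is not a union of blocks.
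\end{lemma}

\begin{proof}
If every set $S.w^{-1}$ were a union of blocks, then all these sets would have size $|S|$ by Lemma~\ref{lem:arc}(2). This is impossible, since some reset word maps $Q$ into $S$. So there is a shortest word $v$ such that $S.v^{-1}$ is not a union of blocks. Let $\ell\ge1$ be its length. By Lemma~\ref{lem:arc}(2) and induction, $|S.w^{-1}|=|S|$ for all $w\in\Sigma^{\le\ell}$.

For a word $w$, put $x_w=\chr_{S.w^{-1}}-\frac{|S|}{n}\chr_Q$, and let $L_j=\Span\{x_w:w\in\Sigma^{\le j}\}$. For each letter $a$ we have $x_{aw}(q)=x_w(q.a)$, so $x_{aw}$ is the image of $x_w$ under a linear map depending only on $a$. Hence, once $L_j=L_{j+1}$, all later spaces equal $L_j$.

Let $Z$ be the space of vectors that are constant on every block and have coordinate sum zero. Then $\dim Z=d-1$, $L_{\ell-1}\subseteq Z$ and $L_\ell\not\subseteq Z$. It follows that $0\ne L_0\subsetneq L_1\subsetneq\dots\subsetneq L_{\ell}$, and so $\ell\le\dim L_{\ell-1}\le d-1$.
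\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that \textup{(C)} holds. If $d=1$, or if $\MCA$ is synchronizing and strongly connected, then every nonempty proper subset of $Q$ is $(m+d)$-extensible.
\end{proposition}

\begin{proof}
Let $\emptyset\ne S\subsetneq Q$. If $S$ is not a union of blocks, then some block meets both $S$ and $Q\setminus S$. This block is strongly connected in $\Gamma_m$, so an arc of $\Gamma_m$ enters $S$. By Lemma~\ref{lem:arc}(1), $S$ is $(m+1)$-extensible.

If $S$ is a union of blocks, then $d>1$ and Lemma~\ref{lem:split} provides a word $v$. By the first case, some word $u$ of length at most $m+1$ extends $S.v^{-1}$. The word $uv$ extends $S$ and has length at most $m+d$.
\end{proof}

\section{Rystsov digraphs}\label{sec:digraphs}

It remains to bound $m+d$. We do this for abstract digraphs in Section~\ref{sec:growth} and return to automata in Section~\ref{sec:automata}.

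\subsection{Digraphs}\label{sec:growth}

For a digraph $\Gamma$, let $\strc(\Gamma)$ and $\weakc(\Gamma)$ be its relations of strong and weak connectivity. Their classes will be called \emph{components} and \emph{weak components}, respectively. A component is a \emph{source} if no arc enters it, and a \emph{sink} if no arc leaves it. A weak component is \emph{mixed} if it contains more than one component. We often use the fact that a nonempty set of vertices which no arc enters contains a source.

Let $V$ be a set of size $n\ge2$, let $A\subseteq\Sym(V)$, and let $G$ be the group generated by $A$. The \emph{$A$-growth} of a loop-free digraph $\Gamma_0=(V,E_0)$ is the sequence of digraphs $\Gamma_i=(V,E_i)$ with
\[
E_i=\{(p.w,q.w):(p,q)\in E_0,\ w\in A^{\le i}\}.
\]
Their union is again denoted by $\Gamma_\infty$, and it is $G$-invariant. Each $g\in A\cup\{\mathrm{id}\}$ maps $\Gamma_i$ isomorphically onto a spanning subdigraph $\Gamma_i.g$ of $\Gamma_{i+1}$. Let $D$ be the least nonnegative integer such that every vertex can be sent to every vertex of its $G$-orbit by a word in $A^{\le D}$. Clearly $D\le n-1$.

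The next two lemmas are based on arguments of Rystsov \cite{Rys00} and Zhu \cite[Section 3]{Zhu24}.

\begin{lemma}\label{lem:transitive}
If $G$ is transitive and $E_0\ne\emptyset$, then \textup{(C)} holds.
\end{lemma}

\begin{proof}
The group $G$ permutes the components of $\Gamma_\infty$ transitively. One of them is a source, so all of them are, and no arc joins two different components. As there is an arc and there are no loops, the common size of the components is at least two.
\end{proof}

For the rest of Section~\ref{sec:growth} we assume (C), and we define the blocks and the numbers $d$ and $m$ as before. We do not assume that $G$ is transitive. For the digraph $\Gamma_i$, put
\begin{align*}
c_i&=\text{the number of components}, & \sigma_i&=\text{the number of sources},\\
\nu_i&=\text{the number of mixed weak components}, & \tau_i&=\text{the number of sinks}.
\end{align*}
Reversing all arcs preserves (C), $D$, $d$ and $m$, and it interchanges sources and sinks.

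\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The weak components of $\Gamma_{n-1}$ are the blocks.
\item If $i\ge D$, then every source and every sink of $\Gamma_i$ has at least two vertices.
\item If $D\le i<m$, then $c_{i+1}<c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each element of $A$ maps $\weakc(\Gamma_i)$ into $\weakc(\Gamma_{i+1})$. If these two relations coincide, then $\weakc(\Gamma_i)$ is $G$-invariant. Since it contains $E_0$, it then equals $\weakc(\Gamma_\infty)$. So the number of weak components drops at every step until it reaches $d$, which takes at most $n-1$ steps.

(2) By (C), every vertex $v$ is the head of an arc of $\Gamma_\infty$. Thus $v$ lies in the orbit of $q$ for some $(p,q)\in E_0$. Choose $w\in A^{\le D}$ with $q.w=v$. The arc $(p.w,v)\in E_i$ shows that $\{v\}$ is not a source. For sinks, reverse the arcs.

(3) Suppose that $c_{i+1}=c_i$. Then $\strc(\Gamma_i)=\strc(\Gamma_{i+1})$, and as in (1) this relation is $G$-invariant. Since $i<m$, some block $B$ is not strongly connected in $\Gamma_i$. Let $C\subsetneq B$ be a source of $\Gamma_i$. As $B$ is strongly connected in $\Gamma_\infty$, there are $(p,q)\in E_0$ and $g\in G$ such that $(p.g,q.g)$ enters $C$. Choose $w\in A^{\le D}$ with $q.w=q.g$. By invariance, $p.w$ and $q.w$ lie in different components of $\Gamma_i$. Hence the arc $(p.w,q.w)\in E_i$ enters $C$, a contradiction.
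\end{proof}

If the number of sources does not drop, then some source has to grow.

\begin{lemma}\label{lem:source}
Let $D\le i<m$. Every source of $\Gamma_{i+1}$ contains a source of $\Gamma_i$, so $\sigma_{i+1}\le\sigma_i$. If $\sigma_{i+1}=\sigma_i$, then some source of $\Gamma_{i+1}$ also contains a component of $\Gamma_i$ that is not a source. The same statements hold for sinks.
\end{lemma}

\begin{proof}
Let $g\in A\cup\{\mathrm{id}\}$. No arc of $\Gamma_i.g$ enters a source of $\Gamma_{i+1}$. Hence every source of $\Gamma_{i+1}$ contains a source of $\Gamma_i.g$. Taking $g=\mathrm{id}$ gives the first assertion.

Now suppose that $\sigma_{i+1}=\sigma_i$, and let $U_j$ be the union of the sources of $\Gamma_j$. The digraph $\Gamma_i.g$ has exactly $\sigma_i$ sources, and each of the $\sigma_i$ disjoint sources of $\Gamma_{i+1}$ contains one of them. So all of them lie in $U_{i+1}$, that is,
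\begin{equation}\label{eq:U}
U_i.g\subseteq U_{i+1}\qquad\text{for all }g\in A\cup\{\mathrm{id}\}.
\end{equation}
We have to show that $U_{i+1}\ne U_i$. Suppose otherwise. Then $U_i$ is $G$-invariant by \eqref{eq:U}. No arc of $\Gamma_0$ enters $U_i$, so no arc of $\Gamma_\infty$ does. Every block contains a source of $\Gamma_i$ and is strongly connected in $\Gamma_\infty$. Therefore $U_i=U_{i+1}=V$. This gives $c_i=\sigma_i=\sigma_{i+1}=c_{i+1}$, contrary to Lemma~\ref{lem:basic}(3).

The statements about sinks follow by reversing the arcs.
\end{proof}

Define
\[
f_i=c_i+\sigma_i+\tau_i+\nu_i.
\]

\begin{lemma}\label{lem:drop}
If $D\le i<m$, then $f_{i+1}\le f_i-2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(3), $c_{i+1}\le c_i-1$. Call a mixed weak component of $\Gamma_{i+1}$ \emph{new} if it contains no mixed weak component of $\Gamma_i$, and let $r$ be the number of new ones. Then $\nu_{i+1}\le\nu_i+r$.

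Suppose first that $r\ge1$. A new weak component $W$ is a union of components of $\Gamma_i$, say $k$ of them, each of which is both a source and a sink. In $\Gamma_{i+1}$, the set $W$ has at most $k$ components, and some arc joins two of them. So it has at most $k-1$ sources and at most $k-1$ sinks. By Lemma~\ref{lem:source}, the numbers of sources and sinks do not increase inside any other weak component of $\Gamma_{i+1}$. Hence $\sigma_{i+1}\le\sigma_i-r$ and $\tau_{i+1}\le\tau_i-r$, and
\[
f_i-f_{i+1}\ge1+r+r-r\ge2.
\]

Suppose now that $r=0$. Then none of the four terms of $f_i$ increases. We are done unless
\[
c_{i+1}=c_i-1,\qquad\sigma_{i+1}=\sigma_i,\qquad\tau_{i+1}=\tau_i,
\]
so assume these equalities. Exactly one component $C$ of $\Gamma_{i+1}$ is not a component of $\Gamma_i$, and it is the union of two components of $\Gamma_i$. The source and the sink provided by Lemma~\ref{lem:source} must both be $C$. Thus $C$ is a weak component of $\Gamma_{i+1}$, and it is not mixed there.

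By the same lemma, one of the two components of $\Gamma_i$ in $C$ is entered by an arc of $\Gamma_i$. No arc enters $C$, so this arc comes from the other one. Hence $C$ is a mixed weak component of $\Gamma_i$. Since $r=0$, every mixed weak component of $\Gamma_{i+1}$ contains a mixed weak component of $\Gamma_i$, and the latter cannot be $C$. Therefore $\nu_{i+1}\le\nu_i-1$, which gives $f_{i+1}\le f_i-2$.
\end{proof}

\begin{lemma}\label{lem:count}
We have $f_{n-1}\le n+d$ and $f_D+c_D\le2n$.
\end{lemma}

\begin{proof}
Let $i\ge D$ and let $W$ be a weak component of $\Gamma_i$. We claim that $W$ contributes at most $|W|+1$ to $f_i$ and at most $2|W|$ to $f_i+c_i$.

If $W$ is not mixed, the contributions are $3$ and $4$, and $|W|\ge2$ by Lemma~\ref{lem:basic}(2). If $W$ is mixed, then none of its components is both a source and a sink. Suppose that it has $x\ge1$ sources, $y\ge1$ sinks and $z$ other components. By Lemma~\ref{lem:basic}(2), $2x+2y+z\le|W|$. The two contributions are then
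\[
2x+2y+z+1\le|W|+1\qquad\text{and}\qquad 3x+3y+2z+1\le2|W|.
\]
This proves the claim. Now sum over $W$, using Lemma~\ref{lem:basic}(1) for $i=n-1$.
\end{proof}

\begin{proposition}\label{prop:growth}
Every growth satisfying \textup{(C)} has
\[
m+d\le\min\left\{\left\lfloor\frac{3n}{2}\right\rfloor-1,\ D+\left\lfloor\frac{2n-1}{3}\right\rfloor\right\}.
\]
\end{proposition}

\begin{proof}
The components of $\Gamma_m$ are the blocks, so $c_m=d$ and $f_m=3d$. We claim that
\begin{equation}\label{eq:two}
2(m-n+1)\le n-2d\qquad\text{and}\qquad3(m-D)\le2n-4d.
\end{equation}
Both right-hand sides are nonnegative, since $d\le n/2$. So we may assume $m>n-1$ for the first inequality and $m>D$ for the second. In the first case, Lemmas~\ref{lem:drop} and~\ref{lem:count} give
\[
2(m-n+1)\le f_{n-1}-f_m\le n-2d.
\]
In the second case, $f_i+c_i$ drops by at least three for each $i$ with $D\le i<m$, by Lemmas~\ref{lem:basic}(3) and~\ref{lem:drop}. Hence
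\[
3(m-D)\le(f_D+c_D)-(f_m+c_m)\le2n-4d.
\]
The inequalities \eqref{eq:two} say that $m+d\le\frac{3n}{2}-1$ and $m+d\le D+\frac{2n-d}{3}$. It remains to note that $d\ge1$ and that $m+d$ is an integer.
\end{proof}

\subsection{Automata}\label{sec:automata}

The Rystsov digraphs of Section~\ref{sec:linear} form the $\delta(\Sigma_0)$-growth of $\Gamma_0$, and for this growth $D=D(\MCA)$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:diam}]
Since $\MCA$ is synchronizing and $n\ge2$, some letter lies outside $\Sigma_0$, so $E_0\ne\emptyset$. The group is transitive, so $\MCA$ is strongly connected and (C) holds by Lemma~\ref{lem:transitive}. Propositions~\ref{prop:reduction} and~\ref{prop:extension} give
\[
\rt(\MCA)\le1+(n-2)(m+d).
\]
Both bounds now follow from Proposition~\ref{prop:growth}. If $D\le n/3+1$, then $m+d\le n+\frac23$. Hence $m+d\le n$ and $\rt(\MCA)\le1+(n-2)n=(n-1)^2$.
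\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
In case (1), delete the letters that are neither bijective nor one-point. A reset word of the smaller automaton also resets $\MCA$, and $D$ is unchanged. In both cases it now suffices to show that $\Gamma_\infty$ is strongly connected. Then (C) holds with $d=1$, and Propositions~\ref{prop:extension}, \ref{prop:reduction} and~\ref{prop:growth} apply.

In case (1), Lemma~\ref{lem:transitive} shows that the blocks form a $G$-invariant partition into sets of size at least two. By primitivity there is only one block.

In case (2), strong connectivity is an observation of Rystsov \cite{Rys00}. Suppose that no arc of $\Gamma_\infty$ enters some nonempty proper subset $S$. Then no arc enters any of the sets $T=S.g$ with $g\in G$. A simple idempotent $b$ that sends $p$ to $q\ne p$ contributes the arc $(p,q)$, so $T.b^{-1}\subseteq T$ for each such $T$. By induction, every set $S.w^{-1}$ is contained in some $S.g$. This is impossible, since some reset word maps $Q$ into $S$.
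\end{proof}

\section{Limits of the extension method}\label{sec:lower}

Fix $k\ge1$ and let $Q=\{x_0,\dots,x_{3k-1}\}\cup\{y_0,\dots,y_{2k-1}\}$. Consider the permutations
\[
\alpha=(x_0\ x_1\ \cdots\ x_{3k-1})(y_0\ y_1\ \cdots\ y_{2k-1}),\qquad
\beta=(x_0\ \cdots\ x_{k-1}\ y_0\ \cdots\ y_{k-1}).
\]
They generate a transitive group $G$. Let $\MCA_k$ be the automaton with letters $a,b,c$, where $a$ acts as $\alpha^{-1}$, $b$ acts as $\beta^{-1}$, and $c$ is the simple idempotent sending $y_{2k-1}$ to $x_{2k-1}$.

Call $T\subseteq Q$ \emph{good} if $x_{2k-1}\in T$ and $y_{2k-1}\notin T$. For every $T$ we have $T.a^{-1}=T.\alpha$ and $T.b^{-1}=T.\beta$. The letter $c$ extends every good set, while $T.c^{-1}\subseteq T$ if $T$ is not good.

Let $S=\{x_{2k},y_k\}$ and $S_i=S.\alpha^i$. Then
\[
S_i=\begin{cases}
\{x_{2k+i},y_{k+i}\}&\text{if }0\le i<k,\\
\{x_{i-k},y_{i-k}\}&\text{if }k\le i<3k,\\
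\{x_{2k},y_0\}&\text{if }i=3k.
\end{cases}
\]

\begin{lemma}\label{lem:far}
No product of at most $6k-2$ factors from $\{\alpha,\beta\}$ maps $S$ to a good set.
\end{lemma}

\begin{proof}
The permutation $\beta$ fixes $S_i$ for $0\le i<k$ and for $2k\le i<3k$. It maps $S_i$ to $S_{i+1}$ for $k\le i<2k-1$, and it maps $S_{2k-1}$ to $S_k$. Apply the factors of a product to $S$ one at a time. If a set outside the list $S_0,\dots,S_{3k-1}$ appears, then the first such set is $S_{3k}$, and it appears after at least $3k$ steps. No set in the list is good: the only one containing $x_{2k-1}$ is $S_{3k-1}$, which also contains $y_{2k-1}$.

Define $h\colon Q\to\{0,\dots,3k-1\}$ by $h(x_j)=(j+k)\bmod 3k$ and $h(y_j)=j$. Each of $\alpha$ and $\beta$ raises $h$ by at most one. Both states of $S_{3k}$ have $h=0$, whereas $h(x_{2k-1})=3k-1$. So at least $3k-1$ further steps are needed to reach a good set, for a total of at least $6k-1$.
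\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first check that $\MCA_k$ is synchronizing. Condition (C) holds by Lemma~\ref{lem:transitive}, and $G$ permutes the blocks. The arc of $\Gamma_0$ joins the two states of $S_{3k-1}$, so each $S_i$ lies in a block. Let $B$ be the block of $x_{2k}$. It contains $S_0$ and $S_{3k}$, and hence $y_k$ and $y_0$. As $\beta$ fixes $x_{2k}$, we have $B.\beta=B$, and so $y_{k-1}\in B$. Since $y_{k-1}.\alpha=y_k\in B$, also $B.\alpha=B$. Thus $B=Q$ and $d=1$. By Propositions~\ref{prop:reduction} and~\ref{prop:extension}, $\MCA_k\in\ST$.

For a word $w$, let $\overline w$ be obtained by deleting every $c$. We claim that $S.w^{-1}\subseteq S.\overline w^{\,-1}$ whenever $|w|\le6k-1$, and we use induction on $|w|$. The step is immediate if $w$ starts with $a$ or $b$. If $w=cu$, then $T=S.\overline u^{\,-1}$ is not good by Lemma~\ref{lem:far}, and therefore
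\[
S.w^{-1}\subseteq T.c^{-1}\subseteq T=S.\overline w^{\,-1}.
\]
This proves the claim. As $\overline w$ acts bijectively, no word shorter than $6k$ extends $S$. On the other hand, $S_{6k-1}=\{x_{2k-1},y_{k-1}\}$ is good, so $ca^{6k-1}$ extends $S$.
\end{proof}

For $n=5$, this example attains our bound $\lfloor3n/2\rfloor-1=6$ on the length of extending words.

\begin{remark}\label{rem:general}
Some restriction on the letters is necessary for a linear bound on extending words in $\ST$. Let $n=4k$, $Q=\{1,\dots,n\}$ and $R=\{2k+1,\dots,n\}$. Take as letters the transpositions $(i\ i+1)$ and a letter $c$ that fixes $R$ pointwise and sends each $i\le2k$ to $i+2k$. Every pair of states can be moved onto a pair merged by $c$, so this automaton lies in $\ST$.

Give $T\subseteq Q$ the weight $\sum_{i\in T\cap R}(i-2k)$. Taking the preimage under a letter raises the weight by at most one, and $|T.c^{-1}|=2|T\cap R|$. To extend $Q\setminus R$, which has weight zero, one must therefore pass through a set $T$ with $|T\cap R|\ge k+1$. This takes at least $(k+1)(k+2)/2>n^2/32$ letters.
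\end{remark}

\section{Conclusion}\label{sec:conclusion}

For automata in $\ST$ whose non-bijective letters are one-point, we have proved the bound $\frac32n^2-4n+3$, and the bound $(n-1)^2$ when $D(\MCA)\le n/3+1$. We have not proved Conjecture~\ref{conj:cerny} for the whole class, and Theorem~\ref{thm:lower} shows that Proposition~\ref{prop:extension} alone cannot do so. The least constant $\rho$ such that all nonempty proper subsets in these automata are $\rho n$-extensible satisfies $6/5\le\rho\le3/2$; we do not know its value. We also leave open whether all of $\ST$ admits a quadratic bound. By Remark~\ref{rem:general}, this too would require more than Proposition~\ref{prop:extension}.

\end{document}
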